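\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{theo}[Def]{Theorem}
\newtheorem{hyp}[Def]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ce}{\mathscr C}
\newcommand{\De}{\mathscr D}
\newcommand{\E}{\mathcal E}
\newcommand{\TE}{\mathcal T}
\newcommand{\Sb}{\overline{\Sigma}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Agmon-type estimates for jump processes by averaging of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decay estimates of Klein, L\'eonard and Rosenberger for generators of reversible
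jump processes with jumps of size $\ep\to0$, both for a $\Ce^2$ and for a Lipschitz rate function $d$.
The basic energy inequality is applied to the weights $e^{td/\ep}$, $0\le t\le 1$, and averaged over $t$.
One integration by parts then gives the full exponential rate with its polynomial correction.
The Lipschitz case follows by adding two instances of the resulting estimate.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the two main theorems of Klein, L\'eonard and Rosenberger \cite{KLR}. They state that the low
lying eigenfunctions of the generator of a reversible jump process in $\R^n$ decay like $e^{-d/\ep}$ away from a
potential well. Here $\ep$ is the scale of the jumps and $d$ satisfies an eikonal inequality.

Weighted energy estimates of this kind go back to Agmon \cite{agmon}. Their semiclassical form for Schr\"odinger
operators is due to Helffer and Sj\"ostrand \cite{hesjo}, see also \cite[Chapter 6]{dima}. Klein and Rosenberger
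\cite{KR} carried them over to difference operators on $\ep\Z^n$, where $d$ is a Finsler distance; see \cite{KR2} for
their role in the tunneling problem. For discrete Schr\"odinger operators, Kameoka \cite{kam} gave a microlocal proof
with an arbitrarily small loss in the exponential rate. For Schr\"odinger operators in one dimension, Guedes
Bonthonneau, Morin and Raymond \cite{GMR} have recently shown how to avoid logarithmic corrections of the phase.

The difficulty is that the phase $d$ itself may leave no positivity in the energy inequality. In \cite{KLR}, following
\cite{KR}, a logarithmic term is subtracted from $d$ and cut off where $d$ is of order $\ep$. The result is glued to a
mollification of $d$, positivity is checked in six regions, and the effective potential is split into a positive and a
negative part. We replace all of this by two observations. First,
\[
 e^{2r}(1+r)^{-B}\asymp\int_0^1(1-t)^{B-1}e^{2tr}\,dt\qquad(r\ge0),
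\]
so the required weight is an average of the weights belonging to the phases $td$, which need no correction. Second,
the squared estimate is linear in the squared weight. Hence an estimate which is sharp near the well can simply be
added to one which is nearly sharp away from it.

The first observation is an integrated form of a differential inequality for a Laplace transform. That device is
familiar from Herbst's argument for logarithmic Sobolev inequalities (see \cite{DS,AMS}); we are not aware of an earlier
use of the above average in Agmon estimates. The energy inequality, the Taylor estimate and the smoothing by Jensen's
inequality (Lemmata \ref{energy}, \ref{taylor} and \ref{smooth}) are standard, and they occur in \cite{KLR} as well.
We prove what we need of them, so no lemma of \cite{KLR} or \cite{KR} is used.

We now describe the setting. All functions are real valued.

\begin{hyp}\label{H1}
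For $\ep\in(0,\ep_0]$, let $V_\ep\ge0$ be continuous on $\R^n$ and let $K_\ep(x,d\gamma)$ be a kernel of positive Radon
measures on $\R^n\setminus\{0\}$. The kernel is reversible: the image $J_\ep(dx,dy)$ of $K_\ep(x,d\gamma)\,dx$ under
$(x,\gamma)\mapsto(x,x+\ep\gamma)$ is symmetric in $x$ and $y$.
\end{hyp}

\begin{hyp}\label{H2}
\begin{enumerate}
\item $K_\ep=K^{(0)}+R_\ep$ with $K^{(0)}\ge0$, and for each $c>0$ there is $C$ such that, for all $x$ and $\ep$,
\begin{equation}\label{moments}
 \int|\gamma|^2e^{c|\gamma|}K^{(0)}(x,d\gamma)\le C,\qquad
 \int|\gamma|^2e^{c|\gamma|}\,|R_\ep|(x,d\gamma)\le C\ep .
\end{equation}
\item $V_\ep=V_0+O(\ep)$ uniformly on compact sets. The function $V_0\in\Ce^2(\R^n)$ is non-negative and has finitely
many zeros, the wells. Its Hessian is positive definite at each of them.
\end{enumerate}
\end{hyp}

Let $\Sigma\subset\R^n$ be open and bounded. We extend elements of $L^2(\Sigma)$ by zero and write $\|\cdot\|$ for
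their norm. For $Y=\R^n\times\R^n$ or $Y=\Sigma\times\Sigma$ we put
\begin{align*}
 \TE(u,v)&=\frac12\int_Y\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr)\,J_\ep(dx,dy),\\
 \E(u,v)&=\TE(u,v)+\int_\Sigma V_\ep uv\,dx,
\end{align*}
and $\TE[u]=\TE(u,u)$. The first choice of $Y$ appears in the definitions of \cite{KLR} and the second in the
computations there. Our proof covers both. The form $\E$ is closed on $\{u\in L^2(\Sigma)\mid\TE[u]<\infty\}$
(see \cite[Example 1.2.4]{FOT}).

\begin{Def}\label{D1}
The Neumann operator is the self adjoint operator of $\E$ on this domain. The Dirichlet operator is the self adjoint
operator of the closure of $\E$ restricted to $\Ce_0^\infty(\Sigma)$. Throughout, $H_\ep$ denotes either of the two.
\end{Def}

The decay is governed by the function
\[
 \tilde t_0(x,\xi)=\int\bigl(\cosh(\gamma\cdot\xi)-1\bigr)K^{(0)}(x,d\gamma).
\]
It is non-negative, convex in $\xi$, and vanishes at $\xi=0$. Hence
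\begin{equation}\label{convex}
 \tilde t_0(x,\lambda\xi)\le\lambda\,\tilde t_0(x,\xi)\qquad(0\le\lambda\le1).
\end{equation}
For a compact set $F$, we denote by $\Ce^2(F)$ the restrictions to $F$ of functions which are $\Ce^2$ near $F$, or
equivalently of functions in $\Ce_0^2(\R^n)$.

\begin{hyp}\label{H3}
The set $\Sb$ contains exactly one well $x_0$, and $\Omega$ is open with $x_0\in\Omega\subset\Sigma$. The function
$d:\Sb\to[0,\infty)$ is Lipschitz, belongs to $\Ce^2(\overline\Omega)$, vanishes exactly at $x_0$, and satisfies
\begin{equation}\label{eik}
 \tilde t_0(x,\nabla d(x))\le V_0(x)
\end{equation}
almost everywhere in $\Sigma$.
\end{hyp}

The following are Theorems 1.5 and 1.6 of \cite{KLR}.

\begin{theo}\label{T1}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3} with $\Omega=\Sigma$, and let $R_0>0$. There are $B,C>0$ such that
for all $\ep\in(0,\ep_0]$, $E\in[0,\ep R_0]$ and $u\in\De(H_\ep)$
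\begin{equation}\label{est1}
 \bigl\|(1+\tfrac d\ep)^{-B}e^{d/\ep}u\bigr\|\le
 C\Bigl[\ep^{-1}\bigl\|(1+\tfrac d\ep)^{-B}e^{d/\ep}(H_\ep-E)u\bigr\|+\|u\|\Bigr].
\end{equation}
In particular, the left hand side is at most $C\|u\|$ if $H_\ep u=Eu$.
\end{theo}

\begin{theo}\label{T2}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. Suppose that $\tilde t_0$ is continuous and that $d$ is Lipschitz
and satisfies \eqref{eik} almost everywhere in a neighborhood of $\Sb$. Let $R_0>0$, and let $D>0$ be such that
$\Sigma_D:=\{x\in\Sb\mid d(x)\le D\}\subset\Omega$.

Then there are $B,C'>0$, and for each $\alpha\in(0,1]$ there are $C,\ep_\alpha>0$, such that the following holds for all
$\ep\in(0,\ep_\alpha]$, $E\in[0,\ep R_0]$ and $u\in\De(H_\ep)$.
\begin{enumerate}
\item We have
\begin{equation}\label{est2a}
 \bigl\|e^{(1-\alpha)d/\ep}u\bigr\|\le C\Bigl[\ep^{-1}\bigl\|e^{d/\ep}(H_\ep-E)u\bigr\|+\|u\|\Bigr].
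\end{equation}
\item There is $\Phi_\alpha\in\Ce^2(\Sb)$, depending on $\ep$ but not on $E$ or $u$, with
\begin{gather}
 \tfrac1{C'}(1+\tfrac d\ep)^{-B/2}e^{d/\ep}\le e^{\Phi_\alpha/\ep}\le C'(1+\tfrac d\ep)^{-B/2}e^{d/\ep}
 \quad\text{on }\Sigma_D,\label{inside}\\
 (1-\alpha)d\le\Phi_\alpha\le d\quad\text{on }\Sb\setminus\Sigma_D,\label{outside}\\
 \bigl\|e^{\Phi_\alpha/\ep}u\bigr\|\le
 C\Bigl[\ep^{-1}\bigl\|e^{\Phi_\alpha/\ep}(H_\ep-E)u\bigr\|+\|u\|\Bigr].\label{est2b}
\end{gather}
Moreover
\begin{equation}\label{est2c}
 \tfrac1{C'}\bigl\|(1+\tfrac d\ep)^{-B/2}e^{d/\ep}u\bigr\|^2_{L^2(\Sigma_D)}
 +\bigl\|e^{(1-\alpha)d/\ep}u\bigr\|^2_{L^2(\Sigma\setminus\Sigma_D)}\le\bigl\|e^{\Phi_\alpha/\ep}u\bigr\|^2,
\end{equation}
and $\|e^{\Phi_\alpha/\ep}u\|\le C\|u\|$ if $H_\ep u=Eu$.
\end{enumerate}
\end{theo}

\begin{rem}\label{compare}
We have dropped two assumptions of \cite{KLR}: the non-degeneracy of the second moments of $K^{(0)}$ and the eikonal
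equation near the well. We also obtain \eqref{est2b} for all $\alpha\in(0,1]$, not only for small $\alpha$. The sign of
$V_\ep$ is never used, so the case $V_\ep\ge-C\ep$ of \cite[Remark 1.7]{KLR} is included.

Where the statements in \cite{KLR} are less explicit than the proofs, we have followed the proofs. Thus
\eqref{moments} is uniform in $x\in\R^n$, and \eqref{outside} is asserted for $\ep\le\ep_\alpha$. The continuity
condition imposed there on $K^{(0)}$ is used in total variation, and only to deduce that $\tilde t_0$ is continuous.
Finally, \cite[Lemma 2.7]{KLR} averages $d$ and \eqref{eik} over balls around all points of $\Sigma$, which requires
\eqref{eik} in a neighborhood of $\Sb$. For the Finsler distance of \cite{KR} it holds almost everywhere in $\R^n$. In
Remarks \ref{segment} and \ref{counter} we show that \eqref{eik} in $\Sigma$ alone suffices under a mild condition on
$\partial\Sigma$, and that it does not suffice for arbitrary open sets.
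\end{rem}

\section{Preliminary Results}

Hypotheses \ref{H1}, \ref{H2} and \ref{H3} are in force from now on. Lemmata \ref{energy} and \ref{taylor} give the energy
inequality for the phases $t\psi$. Lemmata \ref{weight} and \ref{main} carry out the average over $t$. Lemma
\ref{smooth} is needed only for Theorem \ref{T2}.

For $\varphi\in\Ce_0^2(\R^n)$ we set
\[
 Q_\varphi(x)=\int\Bigl(\cosh\frac{\varphi(x+\ep\gamma)-\varphi(x)}\ep-1\Bigr)K_\ep(x,d\gamma).
\]
This function is bounded, by \eqref{moments} and $\cosh a-1\le a^2e^{|a|}$.

\begin{Lem}\label{energy}
For $\varphi\in\Ce_0^2(\R^n)$ and $u\in\De(H_\ep)$,
\[
 \int_\Sigma(V_\ep-Q_\varphi)\,e^{2\varphi/\ep}u^2\,dx\le\int_\Sigma e^{2\varphi/\ep}\,u\,H_\ep u\,dx .
\]
\end{Lem}

\begin{proof}
We first check that multiplication by $g=e^{2\varphi/\ep}$ preserves the form domain. Since $V_\ep$ is bounded on
$\Sigma$, we may use the form norm $(\TE[w]+\|w\|^2)^{1/2}$. From
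\[
 |(gw)(x)-(gw)(y)|\le\|g\|_\infty|w(x)-w(y)|+\|\nabla g\|_\infty|x-y|\,|w(x)|
\]
and \eqref{moments} we see that multiplication by $g$ is bounded in this norm. This settles the Neumann case.
For $w\in\Ce_0^1(\Sigma)$, the symmetry of $J_\ep$ and \eqref{moments} give $\TE[w]\le C|\Sigma|\,\|\nabla w\|_\infty^2$.
So mollification shows that the Dirichlet form domain contains $\Ce_0^1(\Sigma)$, and in particular
$g\,\Ce_0^\infty(\Sigma)$. The Dirichlet case follows by taking closures.

The right hand side of the assertion therefore equals $\E(u,gu)$. With $v=e^{\varphi/\ep}u$ and
$a=(\varphi(y)-\varphi(x))/\ep$ we have
\begin{align*}
 \bigl(u(x)-u(y)\bigr)\bigl((gu)(x)-(gu)(y)\bigr)&=v(x)^2+v(y)^2-2v(x)v(y)\cosh a\\
 &\ge-(\cosh a-1)\bigl(v(x)^2+v(y)^2\bigr).
\end{align*}
The last expression is non-positive, so its integral over $Y$ is at least its integral over $\R^n\times\R^n$. By the
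symmetry of $J_\ep$ we get $\TE(u,gu)\ge-\int_\Sigma Q_\varphi v^2\,dx$.
\end{proof}

We call $\psi\in\Ce^2(\Sb)$ \emph{admissible} if it is independent of $\ep$ and
\[
 0\le\psi\le d\quad\text{on }\Sb,\qquad \tilde t_0(x,\nabla\psi(x))\le V_0(x)\quad\text{a.e. in }\Sigma .
\]
We always regard such a $\psi$ as an element of $\Ce_0^2(\R^n)$, by fixing an extension.

\begin{Lem}\label{taylor}
\begin{enumerate}
\item There is $A\ge1$ with $d\le AV_0$ on $\Sb$.
\item If $\psi$ is admissible, there is $M>0$ such that for all $t\in[0,1]$ and $\ep\in(0,\ep_0]$
\[
 V_\ep-Q_{t\psi}\ge(1-t)\psi/A-M\ep\qquad\text{a.e. in }\Sigma .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(a): The function $d$ is bounded, and it is $\Ce^2$ near its minimum point $x_0$, where it vanishes. Hence
$d\le C|x-x_0|^2$ on $\Sb$. Since $x_0$ is non-degenerate and is the only well in $\Sb$, we also have
$V_0\ge c|x-x_0|^2$ on $\Sb$ for some $c>0$.

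(b): Let $L$ bound the gradient and the Hessian of $\psi$. Put $a=(\psi(x+\ep\gamma)-\psi(x))/\ep$ and
$b=\gamma\cdot\nabla\psi(x)$. Then $|a|,|b|\le L|\gamma|$ and $|a-b|\le L\ep|\gamma|^2$, so
\[
 |\cosh a-\cosh b|\le L\ep|\gamma|^2e^{L|\gamma|},\qquad 0\le\cosh a-1\le L^2|\gamma|^2e^{L|\gamma|}.
\]
We integrate the first bound against $K^{(0)}$ and the second against $|R_\ep|$. By \eqref{moments},
\[
 Q_\psi\le\tilde t_0(x,\nabla\psi)+C\ep\le V_0+C\ep\qquad\text{a.e. in }\Sigma.
\]
The convexity of $\cosh$ gives $Q_{t\psi}\le tQ_\psi$. Together with $V_\ep=V_0+O(\ep)$ this yields
$V_\ep-Q_{t\psi}\ge(1-t)V_0-M\ep$. Finally $V_0\ge\psi/A$ by (a).
\end{proof}

For $B\ge1$ we define a smooth positive function on $\R$ by
\begin{equation}\label{wB}
 w_B(r)=B\int_0^1(1-t)^{B-1}e^{2tr}\,dt=1+\int_0^1 2r\,(1-t)^Be^{2tr}\,dt .
\end{equation}
The two expressions agree by an integration by parts.

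\begin{Lem}\label{weight}
For $r\ge0$, the function $w_B(r)$ is non-decreasing in $r$, non-increasing in $B$, and at most $e^{2r}$. There is
$c_B\ge1$ with
\begin{equation}\label{asymp}
 c_B^{-1}(1+r)^{-B}e^{2r}\le w_B(r)\le c_B(1+r)^{-B}e^{2r}\qquad(r\ge0).
\end{equation}
\end{Lem}

\begin{proof}
The first three claims are read off from \eqref{wB}. The substitution $1-t=s/(1+r)$ gives
\[
 (1+r)^Be^{-2r}w_B(r)=B\int_0^{1+r}s^{B-1}e^{-2sr/(1+r)}\,ds .
\]
On the domain of integration $s-1\le sr/(1+r)\le s$. So the right hand side lies between
$B\int_0^1s^{B-1}e^{-2}\,ds$ and $B\int_0^\infty s^{B-1}e^{2-2s}\,ds$.
\end{proof}

Both theorems rest on the next estimate.

\begin{Lem}\label{main}
Let $\psi$ be admissible and $R_0>0$. There is $B(\psi)\ge1$ such that for all $B\ge B(\psi)$, $\ep\in(0,\ep_0]$,
$E\le\ep R_0$ and $u\in\De(H_\ep)$, with $W=w_B(\psi/\ep)$ and $f=(H_\ep-E)u$,
\begin{equation}\label{mainest}
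 \int_\Sigma Wu^2\,dx\le\frac{4A^2}{\ep^2}\int_\Sigma Wf^2\,dx+2B\int_\Sigma u^2\,dx .
\end{equation}
\end{Lem}

\begin{proof}
Put $r=\psi/\ep$, $m=2A(M+R_0)$ and $B(\psi)=m+1$. Lemma \ref{energy} with $\varphi=t\psi$ and Lemma \ref{taylor}(b)
give, after multiplication by $2A/\ep$,
\begin{equation}\label{family}
 \int_\Sigma\bigl(2r(1-t)-m\bigr)e^{2tr}u^2\,dx\le\frac{2A}\ep\int_\Sigma e^{2tr}fu\,dx\qquad(0\le t\le1).
\end{equation}
Integrate this against $B(1-t)^{B-1}dt$. By \eqref{wB}, $e^{2tr}$ becomes $W$ and $2r(1-t)e^{2tr}$ becomes $B(W-1)$.
Therefore
\[
 \int_\Sigma\bigl((B-m)W-B\bigr)u^2\,dx\le\frac{2A}\ep\int_\Sigma Wfu\,dx
 \le\frac12\int_\Sigma Wu^2\,dx+\frac{2A^2}{\ep^2}\int_\Sigma Wf^2\,dx .
\]
Since $B-m\ge1$, this proves \eqref{mainest}.
\end{proof}

For $f=0$, \eqref{family} says that $N(t)=\int_\Sigma e^{2t\psi/\ep}u^2\,dx$ satisfies $(1-t)N'\le mN$. This is the
differential inequality mentioned in the introduction.

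The last lemma is the usual smoothing of subsolutions of convex Hamilton--Jacobi equations, compare
\cite[Appendix A.2]{DFIZ} and \cite[Lemma 2.7]{KLR}.

\begin{Lem}\label{smooth}
Under the assumptions of Theorem \ref{T2}, for each $\eta>0$ there is $h\in\Ce^2(\Sb)$ with $|h-d|\le\eta$ on $\Sb$ and
$\tilde t_0(x,\nabla h)\le V_0+\eta$ in $\Sigma$.
\end{Lem}

\begin{proof}
Let $j_\delta$ be a smooth probability density supported in $\{|y|\le\delta\}$, and put $h=d*j_\delta$. For small
$\delta$ this is defined and smooth near $\Sb$, and $h\to d$ uniformly as $\delta\to0$. The gradient of $d$ is bounded, and
$\tilde t_0$ and $V_0$ are uniformly continuous on compact sets. So Jensen's inequality and \eqref{eik} give, uniformly
in $x\in\Sb$,
\begin{align*}
 \tilde t_0(x,\nabla h(x))&\le\int\tilde t_0\bigl(x,\nabla d(x-y)\bigr)j_\delta(y)\,dy\\
 &=\int\tilde t_0\bigl(x-y,\nabla d(x-y)\bigr)j_\delta(y)\,dy+o(1)\le V_0(x)+o(1).\qedhere
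\end{align*}
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
We begin with (b). We construct two admissible functions and add the corresponding estimates.

\medskip
{\sl Step 1: An admissible function which equals $d$ on $\Sigma_D$.}

On the compact set $\Sb\setminus\Omega$ we have $d>D$, hence $d>D'$ for some $D'>D$. Choose a smooth function $\theta$
with $0\le\theta'\le1$ such that $\theta(s)=s$ for $s\le D$ and $\theta$ is constant on $[D',\infty)$. The function
$\psi_0=\theta(d)$ is $\Ce^2$ in $\Omega$ and constant outside a compact subset of $\Omega$, so $\psi_0\in\Ce^2(\Sb)$. It
is admissible by \eqref{convex} and \eqref{eik}. We fix $B=B(\psi_0)$ and $C'=2c_B$. Neither depends on $\alpha$.

\medskip
{\sl Step 2: An admissible function which is close to $d$ outside $\Sigma_D$.}

As in \cite{kam}, we use a mollified phase which vanishes near the well. Let $\beta=\alpha/4$ and $\kappa=\beta D/4$.
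Take $h$ from Lemma \ref{smooth} with $\eta=\beta\kappa/A\le\kappa$. Choose a smooth function $\rho$ with $0\le\rho'\le1$
such that $\rho=0$ on $(-\infty,2\kappa]$ and $\rho'=1$ on $[3\kappa,\infty)$. Then $\psi_\alpha=(1-\beta)\rho(h)$ satisfies
\[
 0\le\psi_\alpha\le d,\qquad\psi_\alpha\ge(1-\beta)(d-4\kappa)\qquad\text{on }\Sb .
\]
At points of $\Sigma$ where $\nabla\psi_\alpha\ne0$ we have $h>2\kappa$. There $d\ge\kappa$, and so $\eta\le\beta V_0$ by
Lemma \ref{taylor}(a). Thus \eqref{convex} gives
\[
 \tilde t_0(x,\nabla\psi_\alpha)\le(1-\beta)(V_0+\eta)\le V_0 ,
\]
and $\psi_\alpha$ is admissible. Since $4\kappa=\beta D$, we also have
\begin{equation}\label{lower}
 \psi_\alpha\ge(1-\beta)^2d\ge(1-\tfrac\alpha2)d\qquad\text{on }\Sb\setminus\Sigma_D .
\end{equation}
We fix $B_\alpha=\max\{B,B(\psi_\alpha)\}$.

\medskip
{\sl Step 3: The sum of the two weights.}

Define $\Phi_\alpha\in\Ce^2(\Sb)$ by
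\[
 e^{2\Phi_\alpha/\ep}=\tfrac12\,w_B(\psi_0/\ep)+\tfrac12\,w_{B_\alpha}(\psi_\alpha/\ep).
\]
Adding \eqref{mainest} for $(\psi_0,B)$ and for $(\psi_\alpha,B_\alpha)$ gives \eqref{est2b}, and with it the bound for
eigenfunctions.

It remains to compare $\Phi_\alpha$ with $d$. Write $r=d/\ep$. By the monotonicity in Lemma \ref{weight},
\begin{equation}\label{upper}
 e^{2\Phi_\alpha/\ep}\le w_B(r)\le e^{2r}\qquad\text{on }\Sb .
\end{equation}
On $\Sigma_D$ we also have $e^{2\Phi_\alpha/\ep}\ge\frac12w_B(r)$, because $\psi_0=d$ there. So \eqref{asymp} gives
\begin{equation}\label{squared}
 \tfrac1{C'}(1+r)^{-B}e^{2r}\le e^{2\Phi_\alpha/\ep}\le C'(1+r)^{-B}e^{2r}\qquad\text{on }\Sigma_D ,
\end{equation}
which implies \eqref{inside} since $C'\ge1$. On $\Sb\setminus\Sigma_D$, by \eqref{lower} and \eqref{asymp},
\[
 e^{2\Phi_\alpha/\ep}\ge\tfrac12\,w_{B_\alpha}\bigl((1-\tfrac\alpha2)r\bigr)
 \ge\frac{e^{\alpha r}}{2c_{B_\alpha}(1+r)^{B_\alpha}}\;e^{2(1-\alpha)r}.
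\]
Here $r\ge D/\ep$, so the fraction is at least $1$ for $\ep\le\ep_\alpha$, if $\ep_\alpha$ is small enough. Together with
\eqref{upper} this proves \eqref{outside}. Finally, \eqref{est2c} follows from \eqref{squared} and \eqref{outside}.

\medskip
{\sl Proof of (a):} The function $(1+r)^{B/2}e^{-\alpha r}$ is bounded for $r\ge0$. Hence \eqref{inside},
\eqref{outside} and \eqref{upper} give $e^{(1-\alpha)d/\ep}\le C_\alpha e^{\Phi_\alpha/\ep}$ and $\Phi_\alpha\le d$ on all of
$\Sb$. Inserting these bounds into \eqref{est2b} yields \eqref{est2a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $d$ itself is admissible. Apply Lemma \ref{main} to $\psi=d$, use \eqref{asymp} on both sides and take square roots.
This gives \eqref{est1} with $B=B(d)/2$.
\end{proof}

The proofs are now complete. We close with two remarks on the case that \eqref{eik} is known only in $\Sigma$.

\begin{rem}\label{segment}
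Suppose that $\Sigma$ has the segment property, as every Lipschitz domain does. This means that $\Sb$ is covered by
finitely many open sets $U_i$ for which there are vectors $z_i$ with $(\Sb\cap U_i)+sz_i\subset\Sigma$ for $0<s<1$. Then
Theorem \ref{T2} holds with \eqref{eik} assumed only in $\Sigma$.

Only Lemma \ref{smooth} has to be checked. Extend $d$ to any Lipschitz function on $\R^n$, and choose non-negative
$\chi_i\in\Ce_0^\infty(U_i)$ with $\sum_i\chi_i=1$ on $\Sb$. Put $h_i(x)=(d*j_\delta)(x+sz_i)$, where $\delta\le s$ is so small
that the closed $\delta$-neighborhood of each set $(\Sb\cap\supp\chi_i)+sz_i$ lies in $\Sigma$. As $s\to0$, the proof of
Lemma \ref{smooth} gives $h_i=d+o(1)$ and $\tilde t_0(x,\nabla h_i)\le V_0+o(1)$ uniformly on $\Sb\cap\supp\chi_i$. In
$\Sigma$, the function $h=\sum_i\chi_ih_i$ satisfies
\[
 \nabla h=\sum_i\chi_i\nabla h_i+\sum_i(h_i-d)\nabla\chi_i=\sum_i\chi_i\nabla h_i+o(1).
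\]
The convexity and continuity of $\tilde t_0$ now give $\tilde t_0(x,\nabla h)\le V_0+o(1)$, as required.
\end{rem}

\begin{rem}\label{counter}
For arbitrary open sets, \eqref{eik} in $\Sigma$ alone does not imply \eqref{est2a}. Take $n=1$,
$K_\ep(x,\cdot)=\delta_1+\delta_{-1}$ and $V_\ep(x)=x^2$. Let $\Sigma=(-1,1)\cup G$, where $G\subset(0,2)$ is open, has measure less
than $1/4$, and contains all rationals in $[1,2)$. For $L>24\log6$ put
\[
 d(x)=2\int_0^x\arsinh(s/2)\,ds+L\,\bigl|[-1,x]\setminus\Sigma\bigr| .
\]
Then $\tilde t_0(x,d'(x))=x^2$ at every point of $\Sigma$, and Hypothesis \ref{H3} holds with
$\Omega=(-\frac12,\frac12)$. Moreover $d\ge L/4$ on $[\frac32,2]$.

Let $\ep=1/N$ and $\Lambda=\ep\Z\cap[-1,2)$. For small $\tau>0$ we have $\Sigma\cap(\ep\Z+(0,\tau))=\Lambda+(0,\tau)$. Let $U>0$
be the normalized ground state of the matrix
\[
 U\mapsto(2+x^2)U(x)-U(x+\ep)-U(x-\ep)
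\]
on $\ell^2(\Lambda)$, and let $E\ge0$ be its eigenvalue. (If $Y=\Sigma\times\Sigma$, replace $2$ by $1$ at the two end points.)
A test function of width $\sqrt\ep$ shows that $E\le\ep R_0$ for a fixed $R_0$. The eigenvalue equation gives
$U(x\pm\ep)\le6U(x)$, so $\min U\ge6^{-3N}(3N)^{-1/2}$.

The functions $u_\tau=\tau^{-1/2}\sum_{x\in\Lambda}U(x)\mathbf 1_{(x,x+\tau)}$ satisfy $\|u_\tau\|=1$ and
$\|(H_\ep-E)u_\tau\|=O(\tau)$. If \eqref{est2a} held with $\alpha=1/2$, letting $\tau\to0$ for fixed $\ep$ would give
$e^{d(x)/(2\ep)}U(x)\le C$ on $\Lambda$. At $x=2-\ep$ this implies $e^{LN/8}6^{-3N}(3N)^{-1/2}\le C$, which fails for large $N$.
\end{rem}

\end{document}
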